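\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{{\bf E}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\gap}{\mathrm{gap}}

\begin{document}

\title{Sequential Necessary and Sufficient Conditions for Unifilar Channels with Feedback, and the Optimal Rate of the $Q$-Graph Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stavrou, Charalambous and Kourtellaris characterized the input distributions that maximize finite-horizon directed information over channels whose memory lies in past outputs. We give sequential necessary and sufficient conditions, on finite and infinite horizons, for every unifilar finite-state channel. This includes all channels $P_{Y_t|Y_{t-M}^{t-1},X_{t-L}^{t}}$ on finite alphabets. No ergodicity or connectivity is assumed.

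We then determine how well the conditions can be reduced to a finite list, indexed by the nodes of a $Q$-graph. For every channel with $k\ge2$ states and every $N\ge6^{k-1}$, some graph with at most $N$ nodes gives a single-letter upper bound within
\[
6\,N^{-1/(k-1)}\ \text{nats}
\]
of feedback capacity, whatever the sizes of the alphabets. The exponent is optimal for every $k$. Thus the feedback capacity of a connected unifilar channel is the infimum of the $Q$-graph bounds, but an optimal finite graph need not exist. This answers a question of Sabag, Permuter and Pfister in the negative.
\end{abstract}

\begin{IEEEkeywords}
directed information, feedback capacity, channels with memory, sequential necessary and sufficient conditions, dynamic programming, $Q$-graphs, convex corners.
\end{IEEEkeywords}

\section{Introduction}

For a memoryless channel, an input distribution can be tested for optimality by one inequality per input symbol \cite{gallager}. Stavrou, Charalambous and Kourtellaris \cite[Theorem I.1]{sck} found a sequential form of this test for channels $P_{Y_t|Y_{t-M}^{t-1},X_t}$ on a finite horizon. They passed to the infinite horizon in examples, and listed channels with memory on past inputs as an open problem. Infinite-horizon results for unit output memory are given in \cite{chenberger,kct}.

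With input memory the receiver no longer knows the channel state, and less is known. On a finite horizon, Kuhn--Tucker conditions in terms of causally conditioned distributions appear in \cite{paw}, and a nested upper bound that is tight at the optimum appears in \cite{naiss}. On the infinite horizon, the feedback capacity of a connected unifilar channel is the value of a dynamic program over posterior distributions \cite{trapdoor}. Its Bellman equation has served as a sufficient condition, solved channel by channel or under recurrence hypotheses \cite{tatikonda}.

The finite tests in current use are the $Q$-graph bound of Sabag, Permuter and Pfister \cite{spp,graphenc} and its dual form \cite{duality}. They are tight for many channels. Whether some finite graph is always tight was raised in \cite[Remark 1]{spp}, and the 2026 survey \cite[Section 4]{survey} leaves it open. The non-computability results of \cite{grigorescu} concern capacity as a function of the channel, and do not decide this question for a fixed connected channel.

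\subsection{Main Problem}

A \emph{unifilar channel} consists of finite sets $\cS,\cX,\cY$, a kernel $W(y|s,x)$ and a state recursion $S_{t+1}=f(S_t,X_t,Y_t)$. We put $k=|\cS|$. The input in state $s$ may be restricted to a nonempty set $\cX(s)$, and all pairs $(s,x)$ below are admissible in this sense. The channel is \emph{connected} if every state can be reached from every other state with positive probability. The choice $S_t=(Y_{t-M}^{t-1},X_{t-L}^{t-1})$ gives the channels $P_{Y_t|Y_{t-M}^{t-1},X_{t-L}^t}$. Logarithms are natural.

Let $S_0$ have distribution $\beta$. For an input distribution $\pi=\{\pi_t(x_t|s_0,x^{t-1},y^{t-1})\}$, let $\nu_t^\pi(y_t|y^{t-1})$ be the output transition probability, and define
\begin{equation}
J_n(\pi)=\sum_{t=0}^{n-1}\Big(I(S_t,X_t;Y_t|Y^{t-1})-\E\,\gamma(S_t,X_t)\Big),\qquad C_n(\beta)=\max_\pi J_n(\pi).
\end{equation}
Here $\gamma$ is an arbitrary real cost. As in \cite{sck}, a transmission cost constraint enters through a Lagrange multiplier, which we absorb into $\gamma$.

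We write $C_n(s)$ when $S_0=s$ is fixed. In that case the information terms add up to the directed information $I(X^{n-1}\to Y^{n-1})$. For a connected channel with $\gamma=0$, the limit of $C_n(s)/n$ is the operational feedback capacity \cite{trapdoor}. For other channels we study the same limit, as \cite{sck} does, without claiming an operational meaning for it.

We ask which $\pi$ attain $C_n$, which $\pi$ attain the limit of $C_n/n$, and how many inequalities are needed to certify that limit to a given accuracy.

\subsection{Contributions and Main Results}

\subsubsection{Methodology}
For $b:\cS\to\mathbb R$ put $Pb(s,x)=\sum_yW(y|s,x)b(f(s,x,y))$. For a distribution $\tau$ on $\cY$ and a function $v$ on $\cS\times\cY$ put
\begin{equation}\label{Lam}
\Lambda[\tau,v](s,x)=\sum_{y:\,W(y|s,x)>0}W(y|s,x)\Big(\log\frac{W(y|s,x)}{\tau(y)}+v\big(f(s,x,y),y\big)\Big)-\gamma(s,x).
\end{equation}
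A \emph{test system} is a sequence of kernels $\tau_t(\cdot|y^{t-1})$ and value functions $v_t(s,y^{t-1})$. We write $\Lambda_t(s,x,y^{t-1})$ for \eqref{Lam} with $\tau=\tau_t(\cdot|y^{t-1})$ and $v(s',y)=v_{t+1}(s',(y^{t-1},y))$.

Our main observation is that the attainable vectors $(e^{-v(s)})_{s\in\cS}$ form a convex set. Dynamic programming then becomes a monotone homogeneous map on convex sets in $\mathbb R^k$. An invariant set of this map gives the infinite-horizon conditions, and its lattice points give finite graphs.

\subsubsection{Sequential Necessary and Sufficient Conditions}
In the first theorem all data, including $\cS$, may depend on $t$. With $S_t=(X^{t-1},Y^{t-1})$ it covers every causal channel on finite alphabets.

\begin{theorem}[Conditions on a finite horizon]\label{thm:finite}
An input distribution $\pi$ attains $C_n(\beta)$ if and only if there is a test system, with values $v_t\in(-\infty,\infty]$ and $v_n=0$, such that the following hold for $t<n$.
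\begin{itemize}
\item[(a)] $\tau_t(\cdot|y^{t-1})=\nu_t^\pi(\cdot|y^{t-1})$ whenever $y^{t-1}$ has positive probability under $\pi$.
\item[(b)] $\Lambda_t(s,x,y^{t-1})\le v_t(s,y^{t-1})$, with equality whenever $(s,x,y^{t-1})$ has positive probability under $\pi$.
\end{itemize}
In this case $C_n(\beta)=\E\,v_0(S_0)$.
\end{theorem}

When $S_t=Y_{t-M}^{t-1}$, these conditions have the form of \cite[Theorem I.1]{sck}. Theorem~\ref{thm:finite} is a sequential form of the tightness statement in \cite{naiss}, and we include it as the starting point. The next three theorems are our main results.

\begin{theorem}[Conditions on the infinite horizon]\label{thm:infinite}
For every time-invariant unifilar channel there are a function $\rho:\cS\to\mathbb R$, a constant $A$, and a test system with $\tau_t>0$ and $|v_t|\le A\log(t+2)$, such that
\begin{equation}\label{cert}
P\rho(s,x)\le\rho(s),\qquad
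\Delta_t(s,x,y^{t-1})\triangleq\rho(s)+v_t(s,y^{t-1})-\Lambda_t(s,x,y^{t-1})\ge0
\end{equation}
for all $t,s,x,y^{t-1}$. Moreover, for each initial state $s_0$ the following hold.
\begin{itemize}
\item[(a)] $C_n(s_0)\le n\rho(s_0)+2A\log(n+2)$, and a single $\pi$ has $J_n(\pi)\ge n\rho(s_0)-A$ for all $n$. In particular $C_n(s_0)/n\to\rho(s_0)$.
\item[(b)] An input distribution $\pi$ satisfies $J_n(\pi)/n\to\rho(s_0)$ if and only if
\begin{align}
&P\rho(S_t,X_t)=\rho(S_t)\quad\text{a.s., for every }t,\label{c1}\\
&\frac1n\sum_{t<n}\E\,\Delta_t(S_t,X_t,Y^{t-1})\to0,\label{c2}\\
&\frac1n\sum_{t<n}\E\,D\big(\nu_t^\pi(\cdot|Y^{t-1})\,\|\,\tau_t(\cdot|Y^{t-1})\big)\to0.\label{c3}
\end{align}
\item[(c)] If the channel is connected, then $\rho$ is constant and $|C_n(\beta)-n\rho|\le A$ for all $\beta$ and $n$.
\end{itemize}
\end{theorem}

The same test system decides optimality for all input distributions. For connected channels we also show that the Bellman equation of \cite{trapdoor} always has a continuous concave solution (Theorem~\ref{thm:bellman}).

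\subsubsection{Finite Lists of Conditions}
A \emph{$Q$-graph} $\cG$ is a finite set of nodes $\cQ$ with a map $g:\cQ\times\cY\to\cQ$. It summarizes the outputs by $Q_{t+1}=g(Q_t,Y_t)$. It is \emph{irreducible} if every node can be reached from every other node.

Call a distribution of $(S,X,Q)$ \emph{stationary} if, for $Y\sim W(\cdot|S,X)$, the pair $(f(S,X,Y),g(Q,Y))$ has the same distribution as $(S,Q)$. Define
\begin{equation}\label{gapdef}
\gap(\cG)=\max_{\text{stationary}}\Big\{I(S,X;Y|Q)-\E\,\gamma(S,X)-\E\,\rho(S)\Big\}.
\end{equation}
For a connected channel with $\gamma=0$, this is the amount by which the single-letter bound $\max I(S,X;Y|Q)$ exceeds feedback capacity. Remark~\ref{rem:spp} compares our conventions with those of \cite{spp}.

\begin{theorem}[Universal approximation by finite graphs]\label{thm:upper}
For every unifilar channel with $k$ states and every integer $m\ge1$, there is an irreducible $Q$-graph with
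\begin{equation}
|\cQ|\le\binom{k(m+1)-1}{k-1},\qquad 0\le\gap(\cG)\le\log\Big(1+\frac1m\Big).
\end{equation}
Consequently, if $k\ge2$ and $N\ge6^{k-1}$, some graph with at most $N$ nodes has $\gap(\cG)\le6N^{-1/(k-1)}$. For a connected channel with $\gamma=0$, the feedback capacity is
\[
\rho=\inf_{\cG}\ \max_{\text{stationary}}I(S,X;Y|Q).
\]
\end{theorem}

\subsubsection{Application Examples}
We compute the feedback capacity of two families of channels, and use them to show that the infimum cannot be replaced by a minimum and that the exponent cannot be improved.

\begin{theorem}[Optimality]\label{thm:lower}
Let $\gamma=0$.
\begin{itemize}
\item[(a)] There is a connected channel $P_{Y_t|X_{t-1},X_t}$, with two input and four output symbols, for which $\gap(\cG)>0$ for every finite $Q$-graph.
\item[(b)] For every $k\ge2$ there are a connected $k$-state channel of the form $P_{Y_t|Y_{t-1},X_{t-1},X_t}$ and a constant $c>0$ such that, for every $Q$-graph,
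\[
\gap(\cG)\ge c\,|\cQ|^{-1/(k-1)}.
\]
\end{itemize}
All transition probabilities of these channels are positive.
\end{theorem}

Section~\ref{sec:prelim} collects background material. Section~\ref{sec:conditions} proves Theorems~\ref{thm:finite}--\ref{thm:upper}, with three supporting proofs placed in the Appendix. Section~\ref{sec:examples} treats the examples, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries: Background Material}\label{sec:prelim}

\subsection{Basic Notation}
We denote by $e_s$ the unit vectors of $\mathbb R^{\cS}$, by ${\bf1}$ the vector of ones, and by $B$ the cube $[0,1]^{\cS}$. Inequalities between vectors hold coordinatewise. The binary entropy function is $H_b$. Inside expectations, $\Delta_t$, $v_t$, $\nu_t^\pi$ and $\tau_t$ are evaluated along the random trajectory.

\subsection{A Sequential Identity}
The following is a sequential version of Tops{\o}e's identity \cite{topsoe}, which also underlies \cite{duality}.

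\begin{lemma}[Sequential identity]\label{lem:id}
Take a test system with $\tau_t>0$ and finite $v_t$. Let $R:\cS\to\mathbb R$ and $\Delta_t=R+v_t-\Lambda_t$. Then every $\pi$ satisfies
\begin{equation}\label{id}
\sum_{t<n}\E R(S_t)-J_n(\pi)=\sum_{t<n}\E\big\{\Delta_t+D(\nu_t^\pi\|\tau_t)\big\}+\E v_n-\E v_0 .
\end{equation}
\end{lemma}
\begin{proof}
Writing $\log(W/\tau_t)=\log(W/\nu^\pi_t)+\log(\nu^\pi_t/\tau_t)$ gives
\[
\E\Lambda_t=I(S_t,X_t;Y_t|Y^{t-1})-\E\gamma(S_t,X_t)+\E D(\nu^\pi_t\|\tau_t)+\E v_{t+1}.
\]
Sum over $t$.
\end{proof}

\subsection{Two Standard Theorems}
We use the minimax theorem \cite{sion} in this form. If a real function on a product of two convex subsets of Euclidean spaces is continuous, convex in the first variable and affine in the second, and the second set is compact, then $\inf\max=\max\inf$.

We also use the solvability of the modified optimality equations of a finite Markov decision process \cite[Section 9.1]{puterman}. For every reward $r(s,x)$ there are functions $\bar r,b$ on $\cS$ and a selector $x^*(s)\in\cX(s)$ such that
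\begin{equation}\label{mdp}
P\bar r(s,x)\le\bar r(s),\qquad r(s,x)+Pb(s,x)\le\bar r(s)+b(s),
\end{equation}
with equality in both when $x=x^*(s)$. It follows that, on each recurrent class of the chain driven by $x^*$, the function $\bar r$ is constant and equals the stationary mean of $r$.

\section{Necessary and Sufficient Conditions for Unifilar Channels}\label{sec:conditions}

\subsection{The Finite Horizon}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For kernels $\tau=\{\tau_t\}$ let
\[
F(\pi',\tau)=\sum_{t<n}\E^{\pi'}\big\{D(W(\cdot|S_t,X_t)\|\tau_t)-\gamma(S_t,X_t)\big\}.
\]
Then $F(\pi',\tau)\ge J_n(\pi')$, with equality if $\tau_t=\nu_t^{\pi'}$ almost surely for all $t$.

Suppose (a) and (b) hold. Backward induction gives $F(\pi',\tau)\le\E v_0$ for every $\pi'$, with equality for $\pi'=\pi$. Hence $J_n(\pi')\le\E v_0=J_n(\pi)$.

Conversely, let $\pi$ be optimal and let $\tau$ satisfy (a). Fix $\pi'$. The mixture of the joint distributions under $\pi$ and $\pi'$, with weights $1-\epsilon$ and $\epsilon$, is itself induced by an input distribution. Let $\tau^\epsilon$ be its output kernels. Optimality gives
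\[
J_n(\pi)\ge(1-\epsilon)F(\pi,\tau^\epsilon)+\epsilon F(\pi',\tau^\epsilon)\ge(1-\epsilon)J_n(\pi)+\epsilon F(\pi',\tau^\epsilon).
\]
So $F(\pi',\tau^\epsilon)\le J_n(\pi)$. The function $F$ depends on the kernels only through their product, and the product of the $\tau_t^\epsilon$ converges to that of the $\tau_t$ as $\epsilon\to0$. Therefore $F(\pi',\tau)\le J_n(\pi)$.

Define $v_t=\max_x\Lambda_t$ backward in time. Then $\E v_0=\max_{\pi'}F(\pi',\tau)=F(\pi,\tau)<\infty$. The nonnegative quantities $v_t-\Lambda_t$ thus have zero mean under $\pi$, which is (b).
\end{proof}

\subsection{Convex Corners and Connected Channels}

A \emph{corner} is a compact convex set $K\subset[0,\infty)^{\cS}$ that contains a strictly positive point, and contains $z'$ whenever $0\le z'\le z\in K$. Its entropy, introduced in \cite{cklms}, is
\[
H_K(\beta)=\min_{z\in K}\Big(-\sum_s\beta(s)\log z(s)\Big).
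\]
This function is concave. It is also continuous. Indeed, if $c{\bf1}\in K$ with $c>0$, then restricting the minimum to $z\ge\epsilon c{\bf1}$ gives a Lipschitz function within $-\log(1-\epsilon)$ of $H_K$.

Let $\mathcal A(K)$ be the set of arrays $a=(a_y)_{y\in\cY}$ with $a_y=\tau(y)z_y$, where $\tau$ is a distribution and $z_y\in K$. This set is compact and convex. Put
\begin{equation}
G_a(s,x)=e^{\gamma(s,x)}\prod_{y:\,W(y|s,x)>0}\Big(\frac{a_y(f(s,x,y))}{W(y|s,x)}\Big)^{W(y|s,x)}.
\end{equation}
Then $-\log G_a=\Lambda[\tau,v]$ for $v(s',y)=-\log z_y(s')$. As a weighted geometric mean, $G_a$ is continuous, nondecreasing, homogeneous of degree one, and \emph{concave} in $a$. Consequently
\begin{equation}
\Phi K=\big\{z\ge0:\ \text{some }a\in\mathcal A(K)\text{ has }z(s)\le G_a(s,x)\text{ for all }(s,x)\big\}
\end{equation}
is again a corner. The map $\Phi$ preserves inclusions, and $\Phi(cK)=c\,\Phi K$ for $c>0$.

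The dynamic programming operator of \cite{trapdoor} is
\begin{equation}\label{T}
(\mathcal Th)(\beta)=\max_{\pi(x|s)}\Big\{I(S,X;Y)-\E\gamma(S,X)+\sum_y\nu(y)h(\beta_y)\Big\}.
\end{equation}
Here $S\sim\beta$, $\nu$ is the distribution of $Y$, and $\beta_y$ is the distribution of $f(S,X,Y)$ given $Y=y$.

\begin{lemma}[Dynamic programming on corners]\label{lem:corner}
For every corner $K$ we have $H_{\Phi K}=\mathcal TH_K$. Moreover $C_n=\mathcal T^n0=H_{\Phi^nB}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:corner}.
\end{proof}

\begin{theorem}[Solvability of the Bellman equation]\label{thm:bellman}
For a connected channel there are a number $\rho$ and a corner $K$ with $\Phi K=e^{-\rho}K$. Hence $h=H_K$ is a continuous concave solution of $\rho+h=\mathcal Th$. There is a constant $A$ such that $|C_n(\beta)-n\rho|\le A$ for all $n$ and $\beta$. The input distribution that applies a maximizer of \eqref{T} to the current posterior of the state has $J_n\ge n\rho-A$ for all $n$.
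\end{theorem}
\begin{proof}
See Appendix~\ref{app:bellman}.
\end{proof}

\subsection{Channels Without Connectivity}

An \emph{end component} \cite{dealfaro} is a nonempty set $E$ of pairs $(s,x)$ with two properties. Its pairs lead, with probability one, to states that occur in $E$. The channel restricted to $E$ is connected.

The union of two end components that share a state is an end component. So the maximal ones, $E_1,\dots,E_l$, have disjoint state sets. Call a pair \emph{external} if it lies in no $E_i$. Let $\rho_i$ and $K_i$ be given by Theorem~\ref{thm:bellman} for the channel restricted to $E_i$.

We apply \eqref{mdp} twice. First let $r=\rho_i$ on $E_i$ and $r=0$ on external pairs. We \emph{define} $\rho=\bar r$, and keep the notation $b$ and $x^*$ for this solution. Thus
\begin{equation}\label{b}
P\rho\le\rho,\qquad r+Pb\le\rho+b .
\end{equation}
Next take as reward the indicator $1_{\rm ext}$ of the external pairs. A recurrent class of a selector, together with the selected inputs, is an end component. The gain therefore vanishes on the recurrent classes, and by the first equality in \eqref{mdp} it vanishes everywhere. We obtain a function $b'$ with
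\begin{equation}\label{bp}
1_{\rm ext}+Pb'\le b' .
\end{equation}
After subtracting a constant, we may assume $b'\le0$.

\begin{lemma}[One step of the test system]\label{lem:step}
There are a corner $K$ and constants $c_1,c_2\in(0,1]$ with the following property. Let $0<\epsilon<1$ and $b_\epsilon=b+b'\log\frac1{c_2\epsilon}$. For every strictly positive $z\in K$ there are a distribution $\tau>0$ and points $z_y\in K$ with $z_y\ge c_1\epsilon{\bf1}$ such that the function $v(s',y)=b_\epsilon(s')-\log z_y(s')$ satisfies
\begin{equation}\label{step}
\Lambda[\tau,v](s,x)\le\rho(s)+b_\epsilon(s)-\log z(s)+\log\frac1{1-\epsilon}\qquad\text{for all }(s,x).
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Put $\epsilon_t=1/(t+2)$ and choose a strictly positive $z_0\in K$. Given the point $z_t$ attached to a history $y^{t-1}$, apply Lemma~\ref{lem:step} with $\epsilon=\epsilon_t$. This defines $\tau_t(\cdot|y^{t-1})$ and the points $z_{t+1}$ attached to the histories $(y^{t-1},y)$. Set
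\[
v_t(s,y^{t-1})=b_{\epsilon_t}(s)-\log z_t(s)-\log(t+1).
\]
We have $b_{\epsilon_{t+1}}\le b_{\epsilon_t}$ because $b'\le0$, and $\log\frac1{1-\epsilon_t}=\log\frac{t+2}{t+1}$. So \eqref{step} gives \eqref{cert}. The lower bound on the points $z_y$ and the boundedness of $K$ give $|v_t|\le A\log(t+2)$.

Lemma~\ref{lem:id} with $R=\rho$ now yields, for every $\pi$,
\begin{equation}\label{loss}
n\rho(s_0)-J_n(\pi)=\sum_{t<n}\Big(\big[\rho(s_0)-\E\rho(S_t)\big]+\E\Delta_t+\E D(\nu_t^\pi\|\tau_t)\Big)+\E v_n-v_0(s_0).
\end{equation}
The three terms in the sum are nonnegative, and $|\E v_n-v_0(s_0)|\le2A\log(n+2)$. This proves the upper bound in (a). It also shows that $J_n(\pi)/n\to\rho(s_0)$ exactly when all three averages tend to zero. The first term is nondecreasing in $t$, so its average tends to zero only if it vanishes identically. That is condition \eqref{c1}, and (b) follows.

For the lower bound in (a), use the selector $x^*$ until the time $\zeta$ at which the chain enters a recurrent class. Then $\E\zeta<\infty$ and $\E\rho(S_\zeta)=\rho(s_0)$. The class lies in some $E_i$, so $\rho(S_\zeta)=\rho_i$. Up to time $\zeta$ the state is a function of the outputs. From then on, use the input distribution of Theorem~\ref{thm:bellman} for $E_i$, started at the known state $S_\zeta$. Conditioning on the outputs before $\zeta$ gives
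\[
J_n\ge\E\{(n-\zeta)^+\rho(S_\zeta)\}-O(1+\E\zeta)\ge n\rho(s_0)-O(1).
\]
Enlarging $A$ completes (a). Part (c) follows from (a) and Theorem~\ref{thm:bellman}.
\end{proof}

\begin{remark}[Comments on Theorem~\ref{thm:infinite}]
The logarithm cannot be removed, even for the channels of \cite{sck}. The binary channel $Y_t=\max\{Y_{t-1},X_t\}$ with $Y_{-1}=0$ has $n+1$ possible output words of length $n$. Hence $C_n=\log(n+1)$ and $\rho=0$. By \eqref{loss}, no test system that satisfies \eqref{cert} has $\sup|v_t|=o(\log t)$.
\end{remark}

\subsection{Finite Graphs}

An \emph{$\epsilon$-certificate} on $\cG$ is a pair $\tau(y|q)>0$, $v(s,q)\in\mathbb R$ such that
\begin{equation}\label{qcert}
\Delta(s,x,q)\triangleq\rho(s)+\epsilon+v(s,q)-\Lambda\big[\tau(\cdot|q),v(\cdot,g(q,\cdot))\big](s,x)\ge0\quad\text{for all }(s,x,q).
\end{equation}
This is the Bellman inequality of \cite{duality}. Evaluated along $Q_t$, from any initial node, a certificate is a test system with bounded values.

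\begin{lemma}[Dual form of the gap]\label{lem:dual}
$\gap(\cG)$ is the infimum of those $\epsilon$ for which $\cG$ carries an $\epsilon$-certificate. It is nonnegative.
\end{lemma}
\begin{proof}
We have $I(S,X;Y|Q)=\inf_{\tau>0}\E D(W(\cdot|S,X)\|\tau(\cdot|Q))$, and the stationary distributions form a nonempty polytope. The minimax theorem moves this infimum outside the maximum in \eqref{gapdef}. For fixed $\tau$ the maximum is a linear program. Its dual minimizes $\epsilon$ over the pairs $(\epsilon,v)$ that satisfy \eqref{qcert}.

Given an $\epsilon$-certificate, Lemma~\ref{lem:id} with $R=\rho+\epsilon$ gives $C_n(s_0)\le n(\rho(s_0)+\epsilon)+O(1)$. So $\epsilon\ge0$ by Theorem~\ref{thm:infinite}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $K$ be the corner of Lemma~\ref{lem:step}, and let $z^*$ maximize $\sum_s\log z(s)$ over $K$. Differentiation along segments from $z^*$ gives
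\begin{equation}\label{simplex}
\sum_s\frac{z(s)}{z^*(s)}\le k\qquad\text{for all }z\in K.
\end{equation}
For a vector $q$ of positive integers put $z^q(s)=q(s)z^*(s)/(m+1)$. Let $\cQ$ be the set of coordinatewise maximal vectors $q$ with $z^q\in K$.

A maximal vector is determined by its first $k-1$ coordinates. By \eqref{simplex}, these have sum at most $k(m+1)-1$. Hence $|\cQ|\le\binom{k(m+1)-1}{k-1}$.

For $z\in K$, the vector $q(s)=\lfloor mz(s)/z^*(s)\rfloor+1$ satisfies
\[
\frac m{m+1}\,z\le z^q\le\frac{mz+z^*}{m+1}\in K .
\]
So $z^q\in K$, and some $q'\in\cQ$ has $z^{q'}\ge\frac m{m+1}z$.

Fix $\epsilon\in(0,1)$. For each $q\in\cQ$ apply Lemma~\ref{lem:step} to $z^q$, obtaining $\tau(\cdot|q)$ and points $z_y$. Choose $g(q,y)\in\cQ$ with $z^{g(q,y)}\ge\frac m{m+1}z_y$, and put $v(s,q)=b_\epsilon(s)-\log z^q(s)$. By \eqref{step}, this is an $\epsilon'$-certificate with
\[
\epsilon'=\log\Big(1+\frac1m\Big)+\log\frac1{1-\epsilon}.
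\]
It remains one on any closed communicating class of nodes, and such a class is an irreducible graph. Only finitely many graphs can arise, so one of them occurs for arbitrarily small $\epsilon$. Lemma~\ref{lem:dual} gives the first assertion.

For the second, note that $k^{k-1}/(k-1)!=\prod_{i<k}(1+1/i)^i\le e^{k-1}$, so $|\cQ|\le(e(m+1))^{k-1}$. Choose $m+1=\lfloor N^{1/(k-1)}/e\rfloor\ge2$. Then $|\cQ|\le N$ and
\[
N^{1/(k-1)}\log\Big(1+\frac1m\Big)\le e(m+2)\log\Big(1+\frac1m\Big)\le3e\log2<6 .\qedhere
\]
\end{proof}

\begin{remark}[Comparison with the bound of \cite{spp}]\label{rem:spp}
In \cite{spp} the graph is irreducible, and the supremum runs over kernels $P_{X|S,Q}$ whose chain on $\cS\times\cQ$ has one closed class. That supremum is at most our maximum, so the upper estimates of Theorem~\ref{thm:upper} apply to it. Lemma~\ref{lem:dual} shows that our version is an upper bound on capacity without the aperiodicity assumed there.

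In both examples below, every combination of output and next state can occur from every state. For an irreducible graph, strictly positive kernels then give irreducible chains. Their stationary distributions are the strictly positive points of our polytope, which are dense in it. So the two versions coincide, and Theorem~\ref{thm:lower} also applies to the bound of \cite{spp}.
\end{remark}

\section{Application Examples}\label{sec:examples}

In this section $\gamma=0$ and the channels are connected. Suppose $J_n(\pi)=n\rho+O(1)$ and $\cG$ carries an $\epsilon$-certificate. Then Lemma~\ref{lem:id} gives
\begin{equation}\label{budget}
\sum_{t<n}\E\Big\{\Delta(S_t,X_t,Q_t)+D\big(\nu_t^\pi\|\tau(\cdot|Q_t)\big)\Big\}=n\epsilon+O(1).
\end{equation}
The first example bounds the divergence term from below. The second bounds the slack $\Delta$ from below.

\subsection{A Binary Channel with No Optimal Finite Graph}

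Let $V_t,V_t'$ be independent Bernoulli$(p)$ variables with $0<p<1/2$. Let $S_t=X_{t-1}\in\{0,1\}$, $X_{-1}=0$, and
\begin{equation}
Y_t=(Y_t',Y_t'')=(X_t\oplus V_t,\ X_t\oplus X_{t-1}\oplus V_t').
\end{equation}

\subsubsection{Feedback Capacity}
With $Y_{-1}'=V_{-1}=0$, put
\[
Z_t=Y_t'\oplus Y_t''\oplus Y_{t-1}'=V_t\oplus V_t'\oplus V_{t-1}.
\]
The distribution of $\{Z_t\}$ does not depend on the input distribution. The output word is in bijection with the pair formed by the words $Y'$ and $Z$. As for additive noise channels \cite{alajaji}, it follows that
\[
J_n(\pi)=H(Y^{n-1})-2nH_b(p)\le n\log2+H(Z^{n-1})-2nH_b(p).
\]
Independent uniform inputs give equality. They are therefore optimal for every $n$, and $\rho=\log2-2H_b(p)+\lim_nH(Z^{n-1})/n$.

\subsubsection{Proof of Theorem~\ref{thm:lower}(a)}
Use independent uniform inputs, so that \eqref{budget} holds. We examine the filter of the hidden Markov process $\{Z_t\}$, in the manner of \cite{blackwell}. Put $\theta=1-2p$ and $m_t=\E\{(-1)^{V_{t-1}}|Z^{t-1}\}$, so $m_0=1$. Bayes' rule gives
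\[
\Pr(Z_t=0|Y^{t-1})=\frac{1+\theta^2m_t}2,\qquad m_{t+1}=F\big((-1)^{Z_t}m_t\big),\qquad F(m)=\frac{\theta(1+m)}{1+\theta^2m}.
\]
The map $F$ is strictly increasing on $[-1,1]$, with $F(-1)=0$ and $F(1)<1$. So the interval $I=[F(-F(1)),F(1)]$ lies in $(0,1)$ and contains $m_t$ for $t\ge2$. The sets $F(I)$ and $F(-I)$ are disjoint subsets of $I$.

The $j$-fold compositions of the injective maps $m\mapsto F(\pm m)$ therefore send $I$ to $2^j$ disjoint compact intervals. For $t\ge j+2$, each of these contains $m_t$ with probability at least $((1-\theta^2)/2)^j$.

Let $N=|\cQ|$ and fix $j$ with $2^j>2N$. The probability that $\tau(\cdot|Q_t)$ assigns to the event $Z_t=0$ depends only on $(Q_t,Y'_{t-1})$, so it takes at most $2N$ values. Consider the images of the $2^j$ intervals under $m\mapsto(1+\theta^2m)/2$, and let $3\delta>0$ be the least distance between two of them. Each value is within $\delta$ of at most one image. So some image has distance more than $\delta$ from all the values. Pinsker's inequality gives
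\[
\E D\big(\nu_t^\pi\|\tau(\cdot|Q_t)\big)\ge2\delta^2\Big(\frac{1-\theta^2}2\Big)^j\qquad(t\ge j+2).
\]
The right side does not depend on the certificate. By \eqref{budget} and Lemma~\ref{lem:dual}, it is a lower bound for $\gap(\cG)$. \qed

\subsection{A Channel That Attains the Exponent $1/(k-1)$}

The divergence term in \eqref{budget} is quadratic in the error with which $Q_t$ tracks the posterior. To prove Theorem~\ref{thm:lower}(b), we construct a channel in which this error also produces slack to first order.

\subsubsection{The Channel}
Let $d=k-1$, $\cS=\{0,\dots,d\}$, $\mathcal U=\{0,1\}^d$, $\alpha=4k$ and $\omega={\bf1}/k$.

An input is a pair $x=(\xi,\iota)$, where $\xi:\mathcal U\times\cS\to\cS$ is a map and $\iota$ is a bit. An output is a triple $y=(u,o,\ell)\in\mathcal U\times\cS\times\{0,1\}$. The next state is $S'=\xi(U,O)$, so the channel has the form $P_{Y_t|Y_{t-1},X_{t-1},X_t}$.

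Given $(s,x)$, the three output components are independent. The component $U$ is uniform, $O$ has distribution $p_{s,\xi}$, and $L$ differs from $\iota$ with probability $\theta_{s,\xi}$. We now specify these parameters.

Let $M_\xi(o,s')=2^{-d}|\{u:\xi(u,o)=s'\}|$. Define $p=p_{s,\xi}$ by
\begin{equation}\label{p}
\alpha(p-\omega)+\tfrac12(pM_\xi-\omega)=e_s-\omega .
\end{equation}
The map $p\mapsto\omega+\alpha^{-1}(e_s-\frac12pM_\xi-\frac12\omega)$ is an $\ell_1$ contraction of the simplex into itself. So \eqref{p} has a unique solution in the simplex, and its entries lie in $[\frac3{4k},\frac5{4k}]$. Since $pM_\xi$ is the distribution of $S'$, every $\eta\in\mathbb R^{\cS}$ with zero sum satisfies
\begin{equation}\label{tele}
\eta(s)=\E\big\{\alpha\eta(O)+\tfrac12\eta(S')\,\big|\,s,x\big\}\qquad\text{for all }(s,x).
\end{equation}

For $\delta>0$, let $\mathcal H$ be the set of zero-sum vectors with $0\le\eta(i)\le2\delta$ for $1\le i\le d$. For $\eta\in\mathcal H$ and $u\in\mathcal U$ put
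\begin{gather*}
\sigma_u=\delta\sum_{i=1}^du_i(e_i-e_0),\qquad \eta^u=\tfrac12\eta+\sigma_u\in\mathcal H,\\
\psi(\eta)=\log\Big(\frac1k\sum_oe^{-\alpha\eta(o)}\Big),\qquad T_\eta(o)=\frac1k\,e^{-\alpha\eta(o)-\psi(\eta)}.
\end{gather*}
Fix $\delta$ so small that $d\delta\le1/10$ and $|T_\eta(o)-1/k|\le1/(4\alpha k)$ for all $\eta\in\mathcal H$ and all $o$. Define $\theta_{s,\xi}\in(0,\frac12)$ by
\[
H_b(\theta_{s,\xi})=\tfrac12\log2+\big(\log k-H(p_{s,\xi})\big)+\E\{\sigma_U(S')|s,\xi\}.
\]
The middle term lies in $[0,\log\frac54]$ and the last in $[-\frac1{10},\frac1{10}]$. So the right side lies in $(0,\log2)$, as required. With $h_0=(d+\frac12)\log2+\log k$ we obtain
\begin{equation}\label{ent}
H(W(\cdot|s,x))=h_0+\E\{\sigma_U(S')|s,x\}.
\end{equation}

\subsubsection{Feedback Capacity and an Optimal Input Distribution}
Let $\eta_0=0$ and $\eta_{t+1}=\eta_t^{U_t}$. Under every input distribution the $U_t$ are independent and uniform. So $(\eta_t(1),\dots,\eta_t(d))$ converges in distribution to the uniform distribution on $[0,2\delta]^d$.

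Take the test system $\tau_t(u,o,\ell)=2^{-d-1}T_{\eta_t}(o)$, $v_t=\eta_t$. By \eqref{tele} and \eqref{ent},
\[
\Lambda_t(s,x,y^{t-1})=\eta_t(s)+\tfrac12\log2+\psi(\eta_t)\qquad\text{for all }(s,x).
\]
Hence Lemma~\ref{lem:id} gives, uniformly in $\pi$,
\begin{equation}\label{exact}
J_n(\pi)+\sum_{t<n}\E D(\nu_t^\pi\|\tau_t)=\sum_{t<n}\big(\tfrac12\log2+\E\psi(\eta_t)\big)+O(1).
\end{equation}

We next construct $\pi^*$ with $\nu_t^{\pi^*}=\tau_t$. By contraction, the equation
\begin{equation}\label{beta}
\beta_\eta-\omega=\alpha(T_\eta-\omega)+\tfrac12\,2^{-d}\sum_u(\beta_{\eta^u}-\omega),\qquad\eta\in\mathcal H,
\end{equation}
has a unique bounded solution. The vector $\beta_\eta-\omega$ has zero sum, and its entries are at most $1/(2k)$ in absolute value. So $\beta_\eta$ is a distribution with entries at least $1/(2k)$.

Let $\Omega_{s,\xi}$ be the distribution of $(U,O,S')$ given $(s,\xi)$. For a nonnegative array $\Omega(u,o,s')$, write $\Omega'(s')=\sum_{u,o}\Omega(u,o,s')$. Let $\Pi_s$ be the set of such arrays that satisfy the $2^dk$ equations
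\begin{equation}\label{poly}
\alpha\Big(2^d\sum_{s'}\Omega(u,o,s')-\frac1k\Big)+\frac12\Big(\Omega'(o)-\frac1k\Big)=e_s(o)-\frac1k,\qquad(u,o)\in\mathcal U\times\cS.
\end{equation}
By \eqref{p}, $\Pi_s$ contains every $\Omega_{s,\xi}$. Summing the equations shows that each array in $\Pi_s$ has total mass one. They then show that the mass of the row $(u,o)$ is positive and independent of $u$.

A vertex of the polytope $\Pi_s$ has at most $2^dk$ nonzero entries, hence exactly one in each row. By uniqueness in \eqref{p}, it is some $\Omega_{s,\xi}$. Thus $\Pi_s$ is the convex hull of the $\Omega_{s,\xi}$.

Now define
\[
\Omega_s^\eta(u,o,s')=2^{-d}\Big(T_\eta(o)+\frac{e_s(o)-\beta_\eta(o)}\alpha\Big)\beta_{\eta^u}(s').
\]
Its entries are at least $c_0=2^{-d}/(4k^2)$, and \eqref{beta} shows that it satisfies \eqref{poly}. Let $\bar\Omega_s$ be the average of the $\Omega_{s,\xi}$ over $\xi$. Then $(\Omega_s^\eta-c_0\bar\Omega_s)/(1-c_0)\in\Pi_s$. Therefore
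\[
\Omega_s^\eta=\sum_\xi\lambda(\xi|s,\eta)\,\Omega_{s,\xi},
\]
where the probabilities $\lambda(\xi|s,\eta)$ are bounded below by a positive constant.

Let $S_0\sim\beta_{\eta_0}$. At time $t$, let $\pi^*$ draw $\xi$ from $\lambda(\cdot|S_t,\eta_t)$ and draw $\iota$ uniformly and independently. Then $L_t$ is uniform and independent of the past and of $(U_t,O_t,S_{t+1})$. Also
\[
\sum_s\beta_\eta(s)\,\Omega_s^\eta(u,o,s')=2^{-d}T_\eta(o)\beta_{\eta^u}(s').
\]
By induction, $S_t$ has posterior $\beta_{\eta_t}$ given $Y^{t-1}$, and $\nu_t^{\pi^*}=\tau_t$. Moreover, there is a constant $c_3>0$ with
\begin{equation}\label{support}
\Pr(S_t=s,X_t=x|Y^{t-1})\ge c_3\qquad\text{for all }s,x,t.
\end{equation}
By \eqref{exact} and Theorem~\ref{thm:infinite}(c), $J_n(\pi^*)=n\rho+O(1)$. The feedback capacity is $\frac12\log2$ plus the average of $\psi$ over $\mathcal H$.

\subsubsection{Proof of Theorem~\ref{thm:lower}(b)}
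For a function $w$ on $\cY\times\cS$ put $\mathcal Lw(s,x)=\E\{w(Y,S')|s,x\}$. We claim that if $\mathcal Lw=0$, then $w(y,\cdot)$ is constant for each $y$.

Since $\theta_{s,\xi}\ne\frac12$, the two values of $\iota$ give
\[
\sum_op_{s,\xi}(o)\sum_uw\big((u,o,\ell),\xi(u,o)\big)=0\qquad\text{for all }s,\xi,\ell.
\]
For fixed $\xi$ the $k$ vectors $p_{s,\xi}$ are linearly independent, because the matrix $\alpha I+\frac12M_\xi$ maps them to the independent vectors $e_s+(\alpha-\frac12)\omega$. So the inner sum vanishes for all $o,\ell,\xi$. Changing one value of $\xi$ proves the claim.

Let $\bar w(y,\cdot)$ be $w(y,\cdot)$ minus its mean. The linear map $w\mapsto\bar w$ vanishes on the kernel of $\mathcal L$. Hence there is a constant $c_4>0$, depending only on the channel, with
\begin{equation}\label{rigid}
\|\bar w\|_\infty\le c_4\|\mathcal Lw\|_\infty\qquad\text{for all }w.
\end{equation}

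Take an $\epsilon$-certificate on a graph with $N$ nodes. Write $v(\cdot,q)=m_q{\bf1}+\bar v_q$, where $\bar v_q$ has zero sum. By \eqref{tele} and \eqref{ent}, $\Delta(\cdot,\cdot,q)=\mathcal Lw_q$ for
\[
w_q(y,s')=\rho+\epsilon+m_q+h_0+\alpha\bar v_q(o)+\log\tau(y|q)+\tfrac12\bar v_q(s')+\sigma_u(s')-v(s',g(q,y)).
\]
Only the last three terms depend on $s'$. Since $\Delta\ge0$, \eqref{rigid} gives
\begin{equation}\label{track}
\big\|\bar v_{g(q,y)}-\tfrac12\bar v_q-\sigma_u\big\|_\infty\le c_4\max_{s,x}\Delta(s,x,q)\qquad\text{for all }q\text{ and }y=(u,o,\ell).
\end{equation}

Run $\pi^*$ and put $D_t=\E\|\bar v_{Q_t}-\eta_t\|_\infty$. Since $\eta_{t+1}=\frac12\eta_t+\sigma_{U_t}$, \eqref{track} and \eqref{support} give
\[
D_{t+1}\le\tfrac12D_t+\frac{c_4}{c_3}\,\E\Delta(S_t,X_t,Q_t).
\]
Summing and using \eqref{budget}, we find $\limsup_n\frac1n\sum_{t<n}D_t\le2c_4\epsilon/c_3$.

On the other hand, $\bar v_{Q_t}$ takes at most $N$ values. Any $N$ cubes of half-side $\delta(2N)^{-1/d}$ cover at most half of $[0,2\delta]^d$. The limit distribution of $\eta_t$ therefore gives
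\[
\liminf_tD_t\ge\tfrac12\delta(2N)^{-1/d}\ge\tfrac14\delta N^{-1/d}.
\]
Thus $\epsilon\ge\frac{c_3\delta}{8c_4}N^{-1/d}$, and Lemma~\ref{lem:dual} completes the proof. \qed

\section{Conclusions and Future Directions}\label{sec:conclusion}

Sequential necessary and sufficient conditions hold for all unifilar finite-state channels with feedback, on both horizons. With input memory they cannot in general be indexed by a finite graph. For $k$-state channels, the worst-case loss of the best graph with $N$ nodes has exact order $N^{-1/(k-1)}$. The following problems remain.
\begin{itemize}
\item[(a)] Characterize the channels for which some finite graph has zero gap.
\item[(b)] Determine the optimal rate when the alphabets are bounded independently of $k$. The alphabets in Theorem~\ref{thm:lower}(b) grow with $k$.
\item[(c)] Extend Theorems~\ref{thm:infinite} and \ref{thm:upper} to continuous alphabets, which we have not treated.
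\end{itemize}

\appendices
\section{Proofs of Section~\ref{sec:conditions}}

\subsection{Proof of Lemma~\ref{lem:corner}}\label{app:corner}
By the definition of $\Phi$,
\[
H_{\Phi K}(\beta)=\inf_{a\in\mathcal A(K)}\ \max_{\pi(x|s)}\ \sum_{s,x}\beta(s)\pi(x|s)\big(-\log G_a(s,x)\big).
\]
We may restrict to strictly positive $a$. Indeed, mixing $a$ with weight $\epsilon$ with a fixed positive array multiplies $G_a$ by at least $1-\epsilon$. On that convex set the function is finite, continuous, convex in $a$ and affine in $\pi$. So the infimum and the maximum can be exchanged.

For fixed $\pi$ and $a_y=\tau(y)z_y$, the function equals
\[
I(S,X;Y)-\E\gamma+D(\nu\|\tau)-\sum_y\nu(y)\sum_{s'}\beta_y(s')\log z_y(s').
\]
Taking the infimum over $\tau$ and over each $z_y$ gives $\mathcal TH_K(\beta)$. Since $H_B=0$, we also have $\mathcal T^n0=H_{\Phi^nB}$.

The equality $C_n=\mathcal T^n0$ is the dynamic program of \cite{trapdoor}. Under any input distribution, the conditional distribution of $(S_t,X_t,Y_t)$ given $Y^{t-1}$ is one of those in \eqref{T}, with $\beta$ the posterior of $S_t$. Backward induction gives $J_n\le\mathcal T^n0$, and the successive maximizers give equality. \qed

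\subsection{Proof of Theorem~\ref{thm:bellman}}\label{app:bellman}
The argument is modelled on the construction of invariant convex bodies for the joint spectral radius \cite{protasov}.

\emph{Step 1: the span of $C_n$ over the states is bounded.}
Let $\Gamma=\log|\cY|+\max|\gamma|$. The operator $\mathcal T$ is nonexpansive in the supremum norm and $|\mathcal T0|\le\Gamma$. So $|C_{n+1}-C_n|\le\Gamma$.

A deterministic input $x$ in a known state $s$ leaves the next state known. Hence $C_{n+1}(s)\ge-\Gamma+PC_n(s,x)$. Put $u_n(s)=C_n(s)-\min_{s'}C_n(s')\ge0$, and let $w_0$ be the least positive value of $W$. Whenever $s'$ can follow $s$, we obtain
\[
w_0\,u_n(s')\le u_n(s)+2\Gamma .
\]
Every state is reached from a zero of $u_n$ in fewer than $k$ steps. So $u_n\le A_0$ for a constant $A_0$ independent of $n$.

\emph{Step 2: the normalized iterates are bounded.}
By Lemma~\ref{lem:corner}, the largest value of the coordinate $s$ on $\Phi^nB$ is $e^{-C_n(s)}$. Put $\kappa_n=\max_se^{-C_n(s)}$ and $c=e^{-A_0}/k$. Step 1 and convexity give
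\[
c\,\kappa_nB\subset\Phi^nB\subset\kappa_nB .
\]
Monotonicity and homogeneity then give $(c\kappa_n)^j\le\kappa_{jn}\le\kappa_j^n$ for all $j,n\ge1$. Define $\rho$ by $e^{-\rho}=\inf_j\kappa_j^{1/j}$. Then $c\kappa_n\le e^{-n\rho}\le\kappa_n$. With $\Psi=e^\rho\Phi$ we obtain
\begin{equation}\label{sandwich}
cB\subset\Psi^nB\subset c^{-1}B\qquad(n\ge0).
\end{equation}
In particular $|C_n(\beta)-n\rho|\le\log(1/c)$.

\emph{Step 3: an invariant corner.}
Let $L_j$ be the closed convex hull of $\bigcup_{n\ge j}\Psi^nB$, and let $L=\bigcap_jL_j$. These sets are corners by \eqref{sandwich}, and $L_{j+1}\subset\Psi L_j$.

For $z\in L$, choose arrays in $\mathcal A(L_j)$ that witness $z\in\Psi L_j$. A subsequence converges to an array in $\mathcal A(L)$ that witnesses $z\in\Psi L$. Thus $L\subset\Psi L$.

The corners $\Psi^nL$ therefore increase. By \eqref{sandwich} they lie between $cB$ and $c^{-2}B$. Let $K$ be the closure of their union. Then $\Psi K$ contains every $\Psi^{n+1}L$, so $K\subset\Psi K$.

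Given $\epsilon>0$, compactness gives an $n$ such that each $z\in K$ satisfies $z\le z'+\epsilon c{\bf1}$ for some $z'\in\Psi^nL$. By convexity, $K\subset(1+\epsilon)\Psi^nL$, and so $\Psi K\subset(1+\epsilon)K$. Letting $\epsilon\to0$ gives $\Psi K=K$.

Lemma~\ref{lem:corner} now gives $\mathcal TH_K=\rho+H_K$. Apply a maximizer of \eqref{T} at each time, and let $\beta_n$ be the posterior of $S_n$. Summing the Bellman equation gives $J_n=n\rho+H_K(\beta)-\E H_K(\beta_n)$, and $H_K$ is bounded. \qed

\subsection{Proof of Lemma~\ref{lem:step}}\label{app:step}
Regard each $K_i$ as a subset of $\mathbb R^{\cS}$, with zero coordinates outside the states of $E_i$. Let $K$ be the convex hull of the $K_i$ and of the segments $[0,e_s]$ for states $s$ that occur in no $E_i$. It is a corner.

Every $z\in K$ admits an array $a\in\mathcal A(K)$ with
\begin{equation}\label{internal}
G_a(s,x)\ge e^{-r(s,x)}z(s)\qquad\text{for all pairs that are not external.}
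\end{equation}
For $z\in K_i$, this holds on $E_i$ by Theorem~\ref{thm:bellman}, and on the other components because $z(s)=0$ there. For $z$ in one of the segments it is trivial. Concavity of $G_a$ extends it to convex combinations.

Choose $c_1\in(0,1]$ with $c_1|\cY|{\bf1}\in K$. The array $a^\circ$ with $a_y^\circ=c_1{\bf1}$ belongs to $\mathcal A(K)$. Choose $c_2\in(0,1]$ with $G_{a^\circ}(s,x)\ge c_2z(s)$ for all $(s,x)$ and all $z\in K$.

Given $z$, take $a$ as in \eqref{internal} and write
\[
a'=(1-\epsilon)a+\epsilon a^\circ=(\tau(y)z_y)_{y\in\cY}\in\mathcal A(K).
\]
Then $\tau>0$ and $z_y\ge c_1\epsilon{\bf1}$. Also $G_{a'}\ge(1-\epsilon)G_a$ and $G_{a'}(s,x)\ge c_2\epsilon z(s)$. Use the first inequality on the end components and the second on the external pairs, where $r=0$. This gives
\[
-\log G_{a'}(s,x)\le-\log z(s)+r(s,x)+\log\frac1{1-\epsilon}+1_{\rm ext}(s,x)\log\frac1{c_2\epsilon}.
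\]
By \eqref{b} and \eqref{bp},
\[
Pb_\epsilon(s,x)\le\rho(s)+b_\epsilon(s)-r(s,x)-1_{\rm ext}(s,x)\log\frac1{c_2\epsilon}.
\]
Since $\Lambda[\tau,v]=-\log G_{a'}+Pb_\epsilon$, the sum of these two inequalities is \eqref{step}. \qed

\end{document}
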